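\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Example}{Example}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eop}{\hfill $\blacksquare$\medskip}

\begin{document}
\title[States with a Motzkin path decomposition]
{States with a Motzkin path decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenczewski proved that the free product of states is the sum of the Motzkin functionals $\psi(w)$ over all Motzkin paths $w$, and that the boolean product is their sum over the constant paths. For an arbitrary family of states on *-algebras, we determine all states of the form $\sum_w\gamma_w\psi(w)$. Their coefficients are products of Hilbert space operators assigned to the steps of $w$, subject to two inequalities which depend only on the number of algebras. If the coefficients may also depend on labels, the states are exactly those obtained by cutting down the free product representation by projections indexed by a tree. It follows that the subsums of the decomposition which are states are the $m$-free products and, in the labeled case, the tree products of Jekel and Liu. For $C^*$-algebras we also give a formula for the norm of a Motzkin functional and determine for which families of states it holds.
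\end{abstract}
\maketitle

\section{Introduction}

A family of states $\varphi_i$ on unital *-algebras $\A_i$, $i\in I$, has many extensions to the free product $\A=*_{i\in I}\A_i$ without identification of units, and different extensions express different notions of independence. Lenczewski \cite{L3} found common building blocks for two of them. Using the {\it orthogonal replicas} $a(j)$ of a variable $a$, he assigned to each reduced Motzkin word $w=j_1\cdots j_n$ the functional
$$
\psi(w)(a_1\cdots a_n)=\Phi(a_1(j_1)\cdots a_n(j_n)).
$$
His main result \cite[Theorem 5.1]{L3} says that the free product \cite{V}, lifted to $\A$, and the boolean product are equal to
$$
\sum_{w}\psi(w)\qquad{\rm and}\qquad\sum_{n\geq 0}\psi(1^n),
$$
respectively. Thus both belong to the space of {\it Motzkin product functionals} $\psi(\gamma)=\sum_w\gamma_w\psi(w)$ introduced in the same paper. An element of this space has a probabilistic meaning only if it is positive, and the decomposition theorem exhibits two such elements. In this paper we find all of them.

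Let $N=|I|$, $\epsilon_1=1/N$ and $\epsilon_j=1/(N-1)$ for $j\geq 2$, with $1/\infty=0$. Take Hilbert spaces $K_0=\C,K_1,K_2,\ldots$, operators $U_j:K_{j-1}\to K_j$ and self-adjoint operators $H_j$ on $K_j$ such that
$$
H_j\leq 1,\qquad U_jU_j^*\leq \epsilon_j+(1-\epsilon_j)H_j .
$$
Assign $U_j$, $H_j$ and $U_j^*$ to the up, horizontal and down steps of the path $0w0$, read from right to left, and let $\gamma_w$ be the product of these operators. Our main result, Theorem 5.1, says that the resulting $\psi(\gamma)$ are exactly the states in the space of Motzkin product functionals. It holds for each fixed family of states, with no assumption on the algebras or the states. In particular, if $\psi(\gamma)$ is a state for one family of non-multiplicative states, then it is a state for every family with the same index set. The free product corresponds to $U_j=H_j=1$, and the boolean product to $U_1=H_1=1$, $U_2=0$.

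We first solve a more general problem, in which the coefficients also depend on the labels of the variables. The states of this kind are the joint distributions of the operators
$$
\sum_s a[s]\otimes P_s ,
$$
where the $a[s]$ are pieces of the replicas indexed by the vertices of a tree and the $P_s$ are arbitrary projections (Theorem 4.1). This leads to a converse of the decomposition theorem. It also lets us address the question, left open in \cite{L3}, whether orthogonal replicas can describe the monotone product of more than two states. They can if the paths in the sum are selected according to the labels, but not if each algebra is assigned a fixed set of colors. Finally, for $C^*$-algebras we compute the norm of a Motzkin functional, provided that no $\varphi_i$ is a convex combination of two characters with unequal weights, and we show that this proviso is necessary (Theorem 7.1).

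Let us describe the related work. Motzkin functionals have since been applied to free cumulants \cite{L4} and to infinitesimal and conditional freeness \cite{L5}. The states of the above form that were known to us are the $m$-free products \cite{L1}, the tree products of Jekel and Liu \cite{JL}, and their mixtures. The paper \cite{JL} is the closest to ours: its products correspond to $P_s\in\{0,1\}$, and we use its description of the free product space by a tree. For other interpolations between notions of independence, see \cite{B,GJ}. The classification theorems of Speicher \cite{S} and Muraki \cite{M} rely on associativity, which we do not assume. Scalar step weights on Motzkin paths go back to Flajolet \cite{F}. The idea of describing a positive definite function on diagrams by operators between a sequence of Hilbert spaces was used for pair partitions by Gu\c{t}\u{a} and Maassen \cite{GM}.

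Section 2 recalls the definitions. In Section 3 we introduce labeled Motzkin paths and show that a single path can be isolated by an element of $\A$. Labeled Motzkin states are classified in Section 4, and the main theorem is proved in Section 5. Section 6 treats subsums and the monotone product, and Section 7 treats bounded functionals.

\section{Preliminaries}

Throughout, $I$ is a set with $N\geq 2$ elements, where $N=\infty$ if $I$ is infinite. For $i\in I$, $\A_i$ is a *-algebra with unit $1_i$ and a state $\varphi_i$, and $\A_i^\circ={\rm Ker}(\varphi_i)$. We equip $\A_i$ with the positive semidefinite form $\langle a,b\rangle=\varphi_i(b^*a)$. The state $\varphi_i$ is multiplicative if and only if this form vanishes on $\A_i^\circ$. Tensor products are algebraic. The unital free product without identification of units is
$$
\A=\C1\oplus\bigoplus_{n\geq1}\ \bigoplus_{i_1\neq\cdots\neq i_n}\A_{i_1}\otimes\cdots\otimes\A_{i_n},
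$$
where $i_1\neq\cdots\neq i_n$ means that neighboring indices differ.

We recall the replicas of \cite{L3} in their realization as operators. Place a copy of $\A_i$ at each site $(i,j)\in I\times\mathbb N$, where $i$ is the {\it label} and $j$ is the {\it color} of the site. Consider the span of the elementary tensors in which almost all factors are units, and let $\Phi$ be the vector state given by the tensor product of all units. For $j\geq1$, let $\Pi_i(j)$ apply the projection $b\mapsto\varphi_k(b)1_k$ at all sites $(k,m)$ with $k\neq i$ and $m\geq j$. Put $\Pi_i(0)=0$.

\begin{Definition}
{\rm The {\it orthogonal replica} $a(j)$ of $a\in\A_i$ is the product of $\Pi_i(j)-\Pi_i(j-1)$ and left multiplication by $a$ at the site $(i,j)$.}
\end{Definition}

A {\it reduced Motzkin word} is a word $w=j_1\cdots j_n$ in positive integers with $j_1=j_n=1$ and $|j_{k+1}-j_k|\leq1$. Let $\M^*$ consist of these words and the empty word $\varnothing$.

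\begin{Definition}
{\rm For $w=j_1\cdots j_n\in\M^*$, the {\it Motzkin functional} $\psi(w)$ is given by
$$
\psi(w)(a_1\cdots a_n)=\Phi(a_1(j_1)\cdots a_n(j_n)),\qquad a_k\in\A_{i_k},\quad i_1\neq\cdots\neq i_n,
$$
and vanishes on the summands of $\A$ of other lengths. In particular, $\psi(\varnothing)(1)=1$. For any family of complex numbers $\gamma=(\gamma_w)_{w\in\M^*}$ we put $\psi(\gamma)=\sum_w\gamma_w\psi(w)$.}
\end{Definition}

\section{Labeled Motzkin paths}

Let $T$ be the tree of words $s=i_1\cdots i_m$ in letters from $I$ with $i_1\neq\cdots\neq i_m$. Its root $o$ is the empty word. A vertex $s\neq o$ has {\it color} $|s|=m$, {\it label} $\ell(s)=i_m$ and {\it parent} $s^-=i_1\cdots i_{m-1}$. A {\it rooted subtree} is a set of vertices which contains $o$ and is closed under taking parents.

Let $C(t)$ consist of $t$ and its children. For each $i\in I$, exactly one vertex of $C(t)$ has label $i$. Two distinct vertices are {\it adjacent}, $r\sim s$, if they lie in a common $C(t)$. This means that they are siblings or that one is the parent of the other.

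\begin{Definition}
{\rm A {\it walk} is a sequence $\rho=(s_1,\ldots,s_n)$ in $T\setminus\{o\}$ such that $|s_n|=1$ and $s_k\sim s_{k+1}$ for $k<n$. It is traversed from right to left, so it {\it ends} at $s_1$, and we write $s\rho=(s,s_1,\ldots,s_n)$. The empty walk ends at $o$. The {\it color word} of $\rho$ is $w(\rho)=|s_1|\cdots|s_n|$. A walk which ends in $C(o)$ is called a {\it labeled Motzkin path}, or a {\it loop}. Its color word belongs to $\M^*$.}
\end{Definition}

The free product space is the orthogonal sum $\F=\bigoplus_{t\in T}\F_t$, where $\F_o=\C\Omega$, $\Omega$ is a unit vector, and $\F_s=\A_{\ell(s)}^\circ\otimes\F_{s^-}$. For $s\neq o$ we identify
$$
\mathcal G_s:=\A_{\ell(s)}\otimes\F_{s^-}=\F_{s^-}\oplus\F_s .
$$
For $a\in\A_{\ell(s)}$, let $a[s]$ act on $\mathcal G_s$ by left multiplication on the first factor, and by zero on the other summands of $\F$. Its adjoint is $a^*[s]$. For each $i$, $\F$ is the orthogonal sum of the $\mathcal G_s$ with $\ell(s)=i$.

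\begin{Definition}
{\rm For a loop $\sigma=(s_1,\ldots,s_n)$, let
$$
\psi_\sigma(a_1\cdots a_n)=\langle a_1[s_1]\cdots a_n[s_n]\Omega,\Omega\rangle,\qquad a_k\in\A_{\ell(s_k)},
$$
and let $\psi_\sigma$ vanish on the other summands of $\A$. For a complex function $c$ on loops, $\Psi_c=\sum_\sigma c(\sigma)\psi_\sigma$ is called a {\it labeled Motzkin functional}.}
\end{Definition}

The link between replicas and the free product space is known \cite{FLS,L2}. We need it in the following form.

\begin{Proposition}
If $c(\sigma)=\gamma_{w(\sigma)}$ for all loops $\sigma$, then $\Psi_c=\psi(\gamma)$.
\end{Proposition}
{\it Proof.}
For $t=i_1\cdots i_m$, map $b_m\otimes\cdots\otimes b_1\otimes\Omega\in\F_t$ to the tensor with $b_k$ at the site $(i_k,k)$ and units elsewhere. This embedding of $\F$ preserves the forms. Let $s\in C(t)$ have label $i$. The largest $k$ with $i_k\neq i$, or $0$ if there is none, equals $|s|-1$. Hence, on the image of $\F_t$, the projection $\Pi_i(j)$ is the identity for $j\geq|s|$ and zero otherwise. It follows that, for $a\in\A_i$,
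\begin{equation}\label{rep}
a(j)|_{\F}=\sum_{\ell(s)=i,\ |s|=j}a[s].
\end{equation}
Now $a[s]$ vanishes on $\F_t$ unless $s\in C(t)$, and its range lies in $\mathcal G_s$. Thus, for alternating labels, $\langle a_1[s_1]\cdots a_n[s_n]\Omega,\Omega\rangle=0$ unless $(s_1,\ldots,s_n)$ is a loop. Therefore $\psi(w)=\sum_{w(\sigma)=w}\psi_\sigma$.
\eop

Let $\PP$ be the universal unital *-algebra generated by projections $e_s$, $s\in T\setminus\{o\}$. The products of generators with no two equal neighbors form a basis of $\PP$. For a walk $\rho$, put $e_\rho=e_{s_1}\cdots e_{s_n}$. If $\rho$ and $\rho'$ end in a common $C(t)$, then $e_{\rho'}^*e_\rho=e_\sigma$ for a loop $\sigma$. In particular,
$$
\LL={\rm span}\{e_\sigma:\sigma\ \text{is a loop}\}
$$
is a unital *-subalgebra. We regard functions on loops as linear functionals on $\LL$. The formula
$$
\Lambda(a)=\sum_{\ell(s)=i}a[s]\otimes e_s,\qquad a\in\A_i,
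$$
defines a unital representation of $\A$ on $\F\otimes\PP$. It is a *-representation for the $\PP$-valued form $\langle\eta\otimes p,\eta'\otimes q\rangle=\langle\eta,\eta'\rangle q^*p$. Putting $\E(x)=\langle\Lambda(x)(\Omega\otimes1),\Omega\otimes1\rangle$, we obtain
\begin{equation}\label{E}
\E(x)=\sum_\sigma\psi_\sigma(x)e_\sigma,\qquad\Psi_c=c\circ\E .
\end{equation}

The next definition takes care of multiplicative states. If there are none, all vertices are regular and all walks are essential.

\begin{Definition}
{\rm A vertex $i_1\cdots i_m$, $m\geq 0$, is {\it regular} if none of $\varphi_{i_1},\ldots,\varphi_{i_m}$ is multiplicative. A non-regular child of a regular vertex is {\it terminal}. The vertices of these two {\it types} form a rooted subtree $T'$, and walks in $T'$ are called {\it essential}. For regular $t$, let $\W_t$ be the span of the $e_\rho$, where $\rho$ is essential and ends in $C(t)$.}
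\end{Definition}

If $t$ is regular, then $\F_t$ contains a unit vector. Otherwise all its vectors are null. Hence $\mathcal G_s$ consists of null vectors for $s\notin T'$, and $\psi_\sigma=0$ unless $\sigma$ is essential.

The following lemma is the reason why our results do not depend on the family of states.

\begin{Lemma}
Let $\mathcal V=\Lambda(\A)(\Omega\otimes1)$. If an essential walk $\rho$ ends in $C(t)$, then $\F_t\otimes e_\rho\subset\mathcal V$.
\end{Lemma}
{\it Proof.}
This is clear for the empty walk. Suppose that it holds for $\rho$, which ends at $r$, and let $s\rho$ be an essential walk with $\ell(s)=i$. We have to show that $\mathcal G_s\otimes e_{s\rho}\subset\mathcal V$. Choose $t\in\{s^-,s\}$ with $r,s\in C(t)$. Then $\mathcal V$ contains
$$
\Lambda(b)(\eta\otimes e_\rho)=b[s]\eta\otimes e_{s\rho},\qquad b\in\A_i,\ \eta\in\F_t .
$$
If $t=s^-$, the vectors $b[s]\eta=b\otimes\eta$ span $\mathcal G_s$. If $t=s$, the vectors $b[s]\eta$ span $\mathcal J\otimes\F_{s^-}$, where $\mathcal J$ is the left ideal generated by $\A_i^\circ$. In this case $s$ is the parent of $r\in T'$, so it is regular, and there is $a\in\A_i^\circ$ with $\varphi_i(a^*a)=1$. Both $a^*a$ and $a^*a-1_i$ lie in $\mathcal J$. Hence $\mathcal J=\A_i$.
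\eop

\begin{Example}
{\rm Let $a$ be as in the proof, let $k\neq i$, and put $x=a^*1_ka-1_i1_k(a^*a-1_i)$. Then $\Lambda(x)(\Omega\otimes1)=\Omega\otimes e_ie_{ik}e_i$, and so $\psi(\gamma)(x)=\gamma_{121}$ for every $\gamma$.}
\end{Example}

\begin{Corollary}
We have $\Psi_c=\Psi_{c'}$ if and only if $c$ and $c'$ agree on essential loops. If $N\geq3$ and no $\varphi_i$ is multiplicative, then $\psi(\gamma)$ determines $\gamma$.
\end{Corollary}
{\it Proof.}
By Lemma 3.1, $e_\sigma\in\E(\A)$ for every essential loop $\sigma$, so the first assertion follows from \eqref{E}. If $N\geq3$, every vertex $s\neq o$ has a child and a sibling, and thus every word in $\M^*$ is the color word of a loop.
\eop

For $N=2$, the color words of loops are the words in $\M^*$ which contain no two neighboring letters $jj$ with $j\geq2$. For the remaining words, $\psi(w)=0$.

\section{Labeled Motzkin states}

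Given projections $P_s$, $s\neq o$, on a Hilbert space, we write $p\mapsto p(P)$ for the associated representation of $\PP$, and $P_\rho=e_\rho(P)$. To construct such projections we glue Hilbert spaces along the tree. This is a standard device, familiar from positive completions over chordal graphs \cite{GJSW}.

\begin{Lemma}
Let $T_0$ be a rooted subtree and let $E_t$, $t\in T_0$, be Hilbert spaces. Let $M_s$, $s\in\bigcup_{t\in T_0}C(t)$, be Hilbert spaces, with an isometric embedding $M_s\to E_t$ given whenever $s\in C(t)$. Then all $E_t$ embed isometrically in one Hilbert space $E$ in such a way that the resulting embedding of each $M_s$ does not depend on $t$.
\end{Lemma}
{\it Proof.}
Put $E=E_o\oplus\bigoplus_{t\in T_0\setminus\{o\}}(E_t\ominus M_t)$ and proceed by induction on $|t|$. Embed $M_t\subset E_t$ through $E_{t^-}$, and send $E_t\ominus M_t$ onto its own summand. The two images are orthogonal, since the first lies in the summands indexed by the proper ancestors of $t$.
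\eop

For regular $t$ and $s\in C(t)\setminus\{o\}$, the space $e_s\W_t\subset\W_t$ is spanned by the $e_\rho$ with $\rho$ essential and ending at $s$.

\begin{Lemma}
For each regular $t$, let $B_t$ be a positive semidefinite form on $\W_t$. Suppose that
\begin{enumerate}[{\rm (i)}]
\item $B_t(e_sp,q)=B_t(p,e_sq)$ for $s\in C(t)\setminus\{o\}$,
\item $B_t$ and $B_{t^-}$ agree on $e_t\W_t$ for $t\neq o$.
\end{enumerate}
Then there are projections $P_s$ on a Hilbert space $E$ and a vector $\zeta\in E$ such that
$$
B_t(p,q)=\langle p(P)\zeta,q(P)\zeta\rangle,\qquad p,q\in\W_t .
$$
Moreover, the range of $P_s$ is the closed span of the $P_\rho\zeta$ with $\rho$ essential and ending at $s$.
\end{Lemma}
{\it Proof.}
Let $E_t$ be the Hilbert space obtained from $(\W_t,B_t)$, let $[\rho]$ be the class of $e_\rho$, and for $s\in T'$ let $M_s$ be the closed span of the $[\rho]$ with $\rho$ ending at $s$. By (ii), $M_s$ is the same in $E_s$ and in $E_{s^-}$ when both are defined. By Lemma 4.1 we may regard all $[\rho]$ as vectors of one Hilbert space $E$. Let $\zeta$ be the class of the empty walk, let $P_s$ project onto $M_s$, and put $P_s=0$ for $s\notin T'$.

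If $s\rho$ is essential, then $\rho$ and $s\rho$ end in a common $C(t)$ with $t$ regular. For every essential $\rho'$ ending at $s$, condition (i) gives
$$
\langle[\rho],[\rho']\rangle=B_t(e_\rho,e_se_{\rho'})=\langle[s\rho],[\rho']\rangle .
$$
Thus $P_s[\rho]=[s\rho]$. By induction $[\rho]=P_\rho\zeta$, and both assertions follow.
\eop

\begin{Theorem}
For any family of states, $\Psi_c$ is a state if and only if there are projections $P_s$ on a Hilbert space $E$ and a unit vector $\zeta\in E$ such that
\begin{equation}\label{cP}
c(\sigma)=\langle P_{s_1}\cdots P_{s_n}\zeta,\zeta\rangle
\end{equation}
for every essential loop $\sigma=(s_1,\ldots,s_n)$. In that case $\Psi_c$ is the vector state of $\Omega\otimes\zeta$ in the *-representation of $\A$ on $\F\otimes E$ given by
\begin{equation}\label{LP}
\Lambda_P(a)=\sum_{\ell(s)=i}a[s]\otimes P_s,\qquad a\in\A_i .
\end{equation}
\end{Theorem}
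{\it Proof.}
The vector state of $\Omega\otimes\zeta$ is $x\mapsto\langle\E(x)(P)\zeta,\zeta\rangle$. If \eqref{cP} holds, this is $\Psi_c$ by \eqref{E}, and so $\Psi_c$ is a state.

Conversely, let $\Psi_c$ be a state. For regular $t$ put $B_t(p,q)=c(q^*p)$, $p,q\in\W_t$. Take a unit vector $\eta\in\F_t$. By Lemma 3.1, for each $p\in\W_t$ there is $x\in\A$ with $\Lambda(x)(\Omega\otimes1)=\eta\otimes p$. Then $\E(x^*x)=p^*p$, and hence
$$
B_t(p,p)=\Psi_c(x^*x)\geq0 .
$$
Conditions (i) and (ii) of Lemma 4.2 are evident. That lemma, with $t=o$ and $q=1$, gives \eqref{cP}, and $\|\zeta\|^2=c(1)=1$.
\eop

If all $P_s=1$, then \eqref{LP} is the free product representation. If $P_s=1$ for $|s|=1$ and $P_s=0$ otherwise, it is the boolean one. Together with Proposition 3.1, this recovers both parts of \cite[Theorem 5.1]{L3} for states.

\section{Motzkin states}

We return to coefficients which depend only on colors. Recall that $\epsilon_1=1/N$ and $\epsilon_j=1/(N-1)$ for $j\geq2$, so that a vertex of color $j-1$ has $1/\epsilon_j$ children.

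\begin{Definition}
{\rm An {\it $N$-admissible system} consists of Hilbert spaces $K_0=\C,K_1,K_2,\ldots$, possibly zero for $j\geq 1$, bounded operators $U_j:K_{j-1}\to K_j$ and bounded self-adjoint operators $H_j$ on $K_j$ such that
\begin{equation}\label{adm}
H_j\leq1,\qquad U_jU_j^*\leq\epsilon_j+(1-\epsilon_j)H_j\qquad(j\geq1).
\end{equation}
Put $Z_{j,j-1}=U_j$, $Z_{j,j}=H_j$ and $Z_{j-1,j}=U_j^*$. The {\it weight} of the system is given by $\gamma_\varnothing=1$ and
\begin{equation}\label{weight}
\gamma_{j_1\cdots j_n}=Z_{0,j_1}Z_{j_1,j_2}\cdots Z_{j_{n-1},j_n}Z_{j_n,0}\in\C .
\end{equation}
The set of these weights is denoted by $\Gamma_N$.}
\end{Definition}

\begin{Theorem}
For any family of $N$ states, the Motzkin product functionals which are states are exactly the functionals $\psi(\gamma)$ with $\gamma\in\Gamma_N$. Such a state extends all $\varphi_i$ if and only if $U_1^*U_1=1$. If $N\geq3$ and no $\varphi_i$ is multiplicative, then $\psi(\gamma)$ is a state if and only if $\gamma\in\Gamma_N$.
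\end{Theorem}
{\it Proof.}
The restriction of $\psi(\gamma)$ to $\A_i$ is $\gamma_1\varphi_i$, which gives the second assertion. The third follows from the first and Corollary 3.1. We prove the first in four steps.

\smallskip
{\it Step 1. Sufficiency.} Take an $N$-admissible system and a vertex $t$ of color $j-1$. On the algebraic sum $\bigoplus_{s\in C(t)}K_{|s|}$, consider the hermitian form whose matrix has entries $1$ on the diagonal and $Z_{|s|,|r|}$ at positions $(s,r)$ with $s\neq r$. Let a vector have component $x$ at $t$ and components $y_s$ at the children, and put $y=\sum_sy_s$. The value of the form on this vector is
$$
\|x+U_j^*y\|^2+\langle(H_j-U_jU_j^*)y,y\rangle+\sum_s\langle(1-H_j)y_s,y_s\rangle .
$$
By the Cauchy--Schwarz inequality, the last sum is at least $\epsilon_j\langle(1-H_j)y,y\rangle$. Thus the form is positive by \eqref{adm}, and it defines a Hilbert space $E_t$. Lemma 4.1 gives isometries $J_s:K_{|s|}\to E$, $s\in T$, with $J_s^*J_r=Z_{|s|,|r|}$ for $r\sim s$. For $P_s=J_sJ_s^*$ and $\zeta=J_o1$ we obtain $\langle P_\sigma\zeta,\zeta\rangle=\gamma_{w(\sigma)}$ for all loops. By Proposition 3.1 and Theorem 4.1, $\psi(\gamma)$ is a state.

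\smallskip
{\it Step 2. The spaces $K_j$.} Suppose now that $\psi(\gamma)$ is a state. Apply Lemma 4.2, as in the proof of Theorem 4.1, to $c(\sigma)=\gamma_{w(\sigma)}$. Let $M_s$ be the range of $P_s$, and let $P_o$ project onto $M_o=\C\zeta$.

If essential walks $\rho,\rho'$ end at the same vertex $s$, then $\langle P_\rho\zeta,P_{\rho'}\zeta\rangle=c(e_{\rho'}^*e_\rho)$ depends only on their color words. In particular, $P_\rho\zeta=P_{\rho'}\zeta$ if these words coincide. We denote this vector by $[u]_s$, where $u=w(\rho)$, and we let $W(s)$ be the set of all $u$ which occur in this way. Then
\begin{enumerate}[(a)]
\item $\langle[u]_s,[v]_s\rangle$ is the same for all $s$ such that $u,v\in W(s)$,
\item $P_s[u]_r=[ju]_s$ for adjacent $r,s\in T'$, where $j=|s|\geq1$.
\end{enumerate}
The numbers of regular and of terminal children of a regular vertex depend only on its color. Hence the type-preserving automorphisms of the rooted tree $T'$ act transitively on the vertices of given color and type, and $W(s)$ depends only on the color and type of $s$. By (a), the maps $[u]_s\mapsto[u]_{s'}$ identify the spaces $M_s$ of all regular vertices of color $j$ with one space $K_j$, and those of all terminal vertices of color $j$ with one space $L_j$. In particular, $K_0=\C$. By (b), the contraction $P_s|_{M_r}$, for $r\sim s$, depends only on the colors and types of $r$ and $s$. Its adjoint is $P_r|_{M_s}$. If all vertices of color $j$ in $T'$ are terminal, we put $K_j=L_j$. If there are none, we put $K_j=0$.

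\smallskip
{\it Step 3. The operators.} Let $t$ be a regular vertex of color $j-1$. We construct $U_j$, a self-adjoint contraction $H_j$ and isometries $V_s:M_s\to K_j$, for the children $s$ of $t$, such that
\begin{equation}\label{int}
V_sP_s|_{M_t}=U_jV_t,\qquad V_sP_s|_{M_r}=H_jV_r
\end{equation}
for every child $s$ and every sibling $r$ of $s$. The ranges of $U_j$ and $H_j$ will lie in the range of each $V_s$. For a regular vertex, $V_s$ is always the unitary identification of Step 2, and the construction will not depend on the choice of $t$.

If all children have the same type, we let all $V_s$ be the identifications and define $U_j$ and $H_j$ by \eqref{int}. By Step 2, this is consistent and $H_j$ is self-adjoint. If $t$ has only one child, we put $H_j=1$. This is the only case needed when no $\varphi_i$ is multiplicative.

Suppose that both types occur. The projections induce maps
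$$
U_j:K_{j-1}\to K_j,\qquad U':K_{j-1}\to L_j,\qquad R:K_j\to L_j,\qquad R^*:L_j\to K_j .
$$
They also induce a self-adjoint map $F$ on $K_j$ if there are at least two regular children, and a self-adjoint map $G$ on $L_j$ if there are at least two terminal children. Each of these maps is given by $[u]\mapsto[ju]$. It suffices to find an isometry $V:L_j\to K_j$ such that
\begin{equation}\label{V}
VU'=U_j,\qquad VR=(VR)^*,\qquad VR=F,\qquad VG=R^*,
\end{equation}
where the last two equations are required only when $F$, respectively $G$, has been defined. Indeed, we then put $H_j=VR$ and $V_s=V$ for terminal $s$. Since $H_jV=R^*V^*V=R^*$, all cases of \eqref{int} follow, and so does the condition on the ranges.

Assume first that there are at least two regular children. An essential walk reaches a terminal child from $t$ or from a sibling, and its last step can be redirected to a regular child. By (a), $V[u]=[u]$ defines an isometry, and \eqref{V} follows from (b).

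Assume next that there is exactly one regular child. We claim that there is a self-adjoint $G$ on $L_j$ with
\begin{equation}\label{G}
G^2=RR^*,\qquad GU'=RU_j .
\end{equation}
If there are at least two terminal children, the map $G$ defined above has these properties by (b). If there is only one, let $L^0\subset L_j$ be the closed span of the vectors $[j^ku]$ with $k\geq1$ and $u\in W(t)$. These words belong to $W(s)$ for both children $s$, since a walk can alternate between them. By (a) and (b), the formula $G[j^ku]=[j^{k+1}u]$ defines a contraction on $L^0$. It is self-adjoint, because $\langle[j^{k+1}u],[j^lv]\rangle$ and $\langle[j^ku],[j^{l+1}v]\rangle$ are the same coefficient of $\gamma$. Moreover, $GU'=RU_j$, and $G^2=RR^*$ on $L^0$. Thus $L^0$ reduces $RR^*$, and we obtain \eqref{G} by putting $G=(RR^*)^{1/2}$ on $L_j\ominus L^0$.

By (a) and \eqref{G}, for $x\in K_{j-1}$ and $y\in L_j$ we have
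$$
\|U'x\|=\|U_jx\|,\qquad\|Gy\|=\|R^*y\|,\qquad\langle Gy,U'x\rangle=\langle R^*y,U_jx\rangle .
$$
Hence $V(U'x+Gy)=U_jx+R^*y$ is well defined and isometric. Considering the last step of a walk, we see that the ranges of $U'$, $R$ and $G$ span a dense subspace of $L_j$. Since the ranges of $R$ and $G$ have the same closure, $V$ extends to $L_j$. Now $VU'=U_j$ and $VG=R^*$, so $VR=VGV^*$ is self-adjoint. This proves \eqref{V}.

\smallskip
{\it Step 4. Conclusion.} Since $V_t$ is unitary, taking adjoints in the first equation of \eqref{int} gives $V_tP_t|_{M_s}=U_j^*V_s$. Therefore $V_sP_s|_{M_r}=Z_{|s|,|r|}V_r$ for all adjacent $r,s\in T'$. For a nonempty essential loop $\sigma$, the number $\gamma_{w(\sigma)}=V_oP_oP_\sigma\zeta$ is thus given by \eqref{weight}. So the weight of our system defines the same functional as $\gamma$.

It remains to check the second inequality in \eqref{adm}. Let $t$ be as in Step 3, and let $y\in K_j$ lie in the range of $V_s$ for every child $s$. Choose $d$ distinct children $s_1,\ldots,s_d$ and put $z=\sum_kV_{s_k}^*y\in E$. Then
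$$
d^2\|U_j^*y\|^2=\|P_tz\|^2\leq\|z\|^2=d\|y\|^2+d(d-1)\langle H_jy,y\rangle .
$$
Taking $d=1/\epsilon_j$, or letting $d\to\infty$, gives the inequality on the intersection of the ranges of the $V_s$. This subspace reduces $H_j$ and $U_jU_j^*$, and both operators vanish on its orthogonal complement. Hence \eqref{adm} holds on $K_j$.
\eop

\begin{Corollary}
If $\psi(\gamma)$ is a state for one family of non-multiplicative states indexed by $I$, then it is a state for every family of states indexed by $I$.
\end{Corollary}
{\it Proof.}
By Theorem 5.1 and Corollary 3.1, $\gamma$ agrees with an element of $\Gamma_N$ on the color words of all loops.
\eop

\begin{Corollary}
Let $N\geq3$ and let no $\varphi_i$ be multiplicative. For $j\geq2$, give each step from $j-1$ to $j$ a weight $u_j>0$ and each step from $j$ to $j$ a weight $h_j\in\mathbb R$. Give all other steps the weight $1$, and let $\gamma_w$ be the product of the weights of the steps of $w$. Then $\psi(\gamma)$ is a state if and only if
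$$
h_j\leq1\quad{\rm and}\quad u_j\leq h_j+\frac{1-h_j}{N-1}\qquad(j\geq2).
$$
\end{Corollary}
{\it Proof.}
For sufficiency, take $K_j=\C$, $U_1=H_1=1$, and $U_j=\sqrt{u_j}$, $H_j=h_j$ for $j\geq2$. Conversely, take an admissible system with weight $\gamma$ and put $y=U_j\cdots U_11$. By \eqref{weight},
$$
\|y\|^2=u_2\cdots u_j,\qquad\langle H_jy,y\rangle=h_j\|y\|^2,\qquad\|U_j^*y\|^2=u_j\|y\|^2,
$$
and it remains to apply \eqref{adm} to $y$.
\eop

\begin{Example}
{\rm We keep the assumptions of Corollary 5.2.
\begin{enumerate}[(a)]
\item The weights $h_j=1$, $u_j=u\in(0,1]$ give products of states for every $N$. They join the boolean product ($u\to0$) to the free product ($u=1$).
\item The weights $h_j=0$, $u_j=u$ give a state exactly when $u\leq1/(N-1)$. Thus the inclusions $\Gamma_3\supset\Gamma_4\supset\cdots$ are strict.
\item Scalar systems and their mixtures do not suffice. Let $\xi,\eta\in K_1=\C^2$ be unit vectors with $|\langle\xi,\eta\rangle|^2=1/2$. Let $U_11=\xi$, $H_1=U_1U_1^*$, $K_2=\C$, $U_2=\langle\,\cdot\,,\eta\rangle$, $H_2=1$, and $K_j=0$ for $j>2$. Then $\gamma_1=1$, $\gamma_{12121}=1/2$ and $\gamma_{121121}=1/4$. On the other hand, $\gamma_1\leq1$ on $\Gamma_N$, and a scalar system with $\gamma_1=1$ has $H_1=1$, so that $\gamma_{12121}=\gamma_{121121}$.
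\end{enumerate}}
\end{Example}

\section{Subsums and the monotone product}

For a rooted subtree $\mathcal T\subset T$, let $\Psi_{\mathcal T}$ be the sum of the $\psi_\sigma$ over the loops in $\mathcal T$. This is the state of Theorem 4.1 with $E=\C$, $P_s=1$ for $s\in\mathcal T$, and $P_s=0$ otherwise. The representation \eqref{LP} is then the one which defines the $\mathcal T$-free product in \cite{JL}. For the ball $\{s:|s|\leq m\}$ it is $a\mapsto a(1)+\cdots+a(m)$, which defines the $m$-free product \cite{L1}. The next result is a converse of the decomposition theorem.

\begin{Corollary}
If $c$ takes only the values $0$ and $1$, then $\Psi_c$ is a state if and only if $\Psi_c=\Psi_{\mathcal T}$ for a rooted subtree $\mathcal T$. For $S\subset\M^*$, the functional $\sum_{w\in S}\psi(w)$ is a state if and only if, for some $m\in\{0,1,\ldots,\infty\}$, it equals the sum of the $\psi(w)$ over all words with no letter greater than $m$.
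\end{Corollary}
{\it Proof.}
Only necessity needs a proof. Take $P_s$ and $\zeta$ from Theorem 4.1. Let $\mathcal T$ consist of those $s\in T'$ for which $P_r\zeta=\zeta$ for all nonempty prefixes $r$ of $s$, including $s$. Suppose that $s\in T'\setminus\mathcal T$ and $s^-\in\mathcal T$. The loop which goes straight up to $s$ and straight back has coefficient $\|P_s\zeta\|^2\in\{0,1\}$, so $P_s\zeta=0$. An essential loop which leaves $\mathcal T$ does so for the first time at such a vertex $s$. Hence, on essential loops, $c$ is the indicator of the loops in $\mathcal T$.

If $c$ depends only on color words, then $s\in T'\setminus\{o\}$ lies in $\mathcal T$ if and only if $12\cdots|s|\cdots21\in S$. Thus $\mathcal T$ is the intersection of $T'$ with a ball.
\eop

Now let $I$ be totally ordered. In the monotone product (see \cite{M}), a factor $a\in\A_i$ of an alternating product may be replaced by $\varphi_i(a)$ whenever its neighbors have smaller labels. For two algebras, it is realized by $a(1)$ and $b(1)+b(2)$, see \cite[Theorem 3.2]{L3}. Part (1) below translates the monotone tree of \cite{JL} into the language of replicas. Part (2) shows that the realization for two algebras does not extend, even with projections as coefficients.

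\begin{Corollary}
Let $I$ be totally ordered.
\begin{enumerate}
\item The value of the monotone product on $a_1\cdots a_n$, where $a_k\in\A_{i_k}$ and $i_1\neq\cdots\neq i_n$, is the sum of $\Phi(a_1(j_1)\cdots a_n(j_n))$ over those $j_1\cdots j_n\in\M^*$ in which each letter $j\geq2$ carries a larger label than the nearest letter $j-1$ on its left.
\item If $N\geq3$ and no $\varphi_i$ is multiplicative, there are no projections $Q_{i,j}$ and unit vector $\zeta$ for which the maps $\A_i\ni a\mapsto\sum_ja(j)\otimes Q_{i,j}$ realize the monotone product in the state $\Phi\otimes\langle\,\cdot\,\zeta,\zeta\rangle$.
\end{enumerate}
\end{Corollary}
{\it Proof.}
Let $\mathcal T$ be the tree of increasing words, and let $\F_{<i}$ be the sum of the $\F_t$ over those $t\in\mathcal T$ whose letters are all smaller than $i$. In the associated representation, $\F_{<i}$ contains $\Omega$ and the ranges of all operators with labels smaller than $i$. The compression of $a\in\A_i$ to $\F_{<i}$ is the scalar $\varphi_i(a)$. Hence $\Psi_{\mathcal T}$ is the monotone product. In a loop, the parent of a vertex of color $j\geq2$ is the nearest vertex of color $j-1$ on its left. This gives (1).

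By \eqref{rep}, the maps in (2) give the state of Theorem 4.1 with $P_s=Q_{\ell(s),|s|}$. Suppose that it equals $\Psi_{\mathcal T}$. Corollary 3.1, applied to the loops $(k)$ and $(k,ki,k)$, shows that $Q_{k,1}\zeta=\zeta$ and that $\|Q_{i,2}\zeta\|^2$ equals $1$ for $k<i$ and $0$ for $k>i$. This is impossible if $i$ is neither the least nor the greatest label.
\eop

\section{Bounded Motzkin functionals}

In this section all $\A_i$ are unital $C^*$-algebras. For an element of $\A$ or $\PP$, let $\|\cdot\|$ be the supremum of its norms in all Hilbert space *-representations. The subalgebra $\LL$ carries the norm of $\PP$. Thus $\|\Psi_c\|$ and $\|c\|$ are defined, with values in $[0,\infty]$, and $\|c\|$ does not depend on the states.

We use the polar decomposition \cite[Section III.4]{T} in the following form. A bounded functional $\omega$ on a unital $C^*$-algebra can be written as $\langle\pi(\cdot)\alpha,\beta\rangle$, where $\alpha$ and $\beta$ are cyclic and $\|\alpha\|^2=\|\beta\|^2=\|\omega\|$. The functional $|\omega|=\langle\pi(\cdot)\alpha,\alpha\rangle$ depends only on $\omega$, and $|\omega|\pm\omega\geq0$ if $\omega$ is hermitian.

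\begin{Definition}
{\rm A state is {\it exceptional} if it equals $\lambda\chi+(1-\lambda)\chi'$ for some characters $\chi,\chi'$ and some $\lambda\in[0,1]\setminus\{1/2\}$. In particular, characters are exceptional.}
\end{Definition}

\begin{Lemma}
If $\varphi_i$ is not exceptional, there are finitely many $a_k\in\A_i^\circ$ and signs $\theta_k=\pm1$ such that
\begin{equation}\label{one}
\sum_k\theta_ka_k^*a_k=1_i .
\end{equation}
\end{Lemma}
{\it Proof.}
By polarization and taking real parts, it suffices to show that $1_i$ lies in the span $\mathcal D$ of the products $ab$ with $a,b\in\A_i^\circ$. Suppose that it does not, and take a linear functional $f$ with $f(1_i)=1$ and $f|_{\mathcal D}=0$. For $a,b,d\in\A_i^\circ$ we have
$$
f(ab-\varphi_i(ab)1_i)=-\varphi_i(ab),\qquad\varphi_i(ab)f(d)=f(abd)=f(a)\varphi_i(bd).
$$
Since $\varphi_i$ is not multiplicative, the first identity shows that $f(d)=1$ for some $d\in\A_i^\circ$. The second then shows that the form on $\A_i^\circ$ has rank one, so the GNS representation $\pi_i$ is two-dimensional. Hence $\pi_i(\A_i)$ is either $M_2(\C)$ with a vector state or, as $\varphi_i$ is not exceptional, $\C^2$ with equal weights. In both cases it contains a centered self-adjoint unitary. Thus there is $u\in\A_i^\circ$ with $1_i-u^2\in{\rm Ker}(\pi_i)$. But ${\rm Ker}(\pi_i)\subset\A_i^\circ$ is spanned by products of its own elements, so it lies in $\mathcal D$. Therefore $1_i\in\mathcal D$, a contradiction.
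\eop

For $t\in T$, let $\LL_t$ be the *-algebra spanned by $1$ and the monomials $e_{s_1}\cdots e_{s_n}$ in which every $s_k$ has $t$ as a prefix, $s_k\sim s_{k+1}$, and $s_1,s_n\in C(t)$. Suppose that all vertices are regular. Then $\LL_t\W_t\subset\W_t$. A walk which ends at a child of $t\neq o$ has visited $t$, and cutting it at its last visit gives
\begin{equation}\label{gen}
\W_t={\rm span}(\LL_te_t\W_t),\qquad t\neq o .
\end{equation}

\begin{Lemma}
If no $\varphi_i$ is exceptional, then for each $q\in\LL_t$ there is $x\in\A$ such that $\Lambda(x)=1\otimes q$ and $\Lambda(x^*)=1\otimes q^*$ on $\F_t\otimes\PP$.
\end{Lemma}
{\it Proof.}
The elements $q$ with this property form a unital *-algebra $\mathcal R_t$. It contains $e_s$ for $s\in C(t)\setminus\{o\}$, as we see by taking $x=1_{\ell(s)}$. Let $s$ be a child of $t$ with label $i$, and let $y\in\A$ correspond to $q\in\mathcal R_s$. By \eqref{one}, the element $x=\sum_k\theta_ka_k^*ya_k$ shows that $e_sqe_s\in\mathcal R_t$. Every monomial of $\LL_t$ is a product of projections $e_s$ with $s\in C(t)$ and of elements $e_sqe_s$, where $s$ is a child of $t$ and $q$ is a shorter monomial of $\LL_s$. Induction on the length, for all $t$ at once, completes the proof.
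\eop

\begin{Theorem}
The equality $\|\Psi_c\|=\|c\|$ holds for all $c$ if and only if no $\varphi_i$ is exceptional. In that case, a Motzkin product functional is bounded if and only if it is a linear combination of states $\psi(\gamma)$ with $\gamma\in\Gamma_N$.
\end{Theorem}
{\it Proof.}
{\it Step 1. The norm formula.} Since $\E(x)(P)$ is a compression of $\Lambda_P(x)$, we have $\|\E(x)\|\leq\|x\|$, and so $\|\Psi_c\|\leq\|c\|$. Suppose that no $\varphi_i$ is exceptional and that $\Psi_c$ is bounded, with polar decomposition $\langle\pi(\cdot)\alpha,\beta\rangle$ on a Hilbert space $\mathcal H$. If $\Lambda(x)(\Omega\otimes1)=0$, then $\Psi_c(\A x)=0$, and hence $\pi(x)\alpha=0$. Thus
$$
\iota:\mathcal V\to\mathcal H,\qquad\iota(\Lambda(x)(\Omega\otimes1))=\pi(x)\alpha,
$$
is well defined and intertwines $\Lambda$ with $\pi$.

To each vertex $t$ we assign a finite family $(\delta_\nu,\eta_\nu)$ of signs and vectors of $\F_t$. The root is assigned $(1,\Omega)$. If $(\delta_\nu,\eta_\nu)$ is the family of $t$, then its child with label $i$ is assigned $(\theta_k\delta_\nu,a_k\otimes\eta_\nu)$, with $\theta_k,a_k$ from \eqref{one}. Using Lemma 3.1, define
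$$
B_t(p,q)=\sum_\nu\delta_\nu\langle\iota(\eta_\nu\otimes p),\iota(\eta_\nu\otimes q)\rangle,\qquad p,q\in\W_t .
$$
These forms satisfy condition (i) of Lemma 4.2, since multiplication by $e_s$ is implemented by the projection $\pi(1_{\ell(s)})$. They satisfy (ii) by \eqref{one}, since $\iota((a_k\otimes\eta)\otimes p)=\pi(a_k)\iota(\eta\otimes p)$ for $\eta\in\F_{t^-}$ and $p\in e_t\W_t$.

We show by induction that $B_t\geq0$. This is clear for $t=o$. For $t\neq o$, let $\mathcal X\subset\bigoplus_\nu\mathcal H$ be the closure of the space of vectors $(\iota(\eta_\nu\otimes p))_\nu$, $p\in\W_t$. By Lemma 7.2, left multiplication by $\LL_t$ gives a *-representation on $\mathcal X$, by restrictions of operators $\bigoplus_\nu\pi(x)$ which are reduced by $\mathcal X$. The compression $D$ of ${\rm diag}(\delta_\nu)$ to $\mathcal X$ represents $B_t$ and commutes with this representation. By (ii) and the induction hypothesis, $De_t\geq0$, so the negative part of $D$ satisfies $D_-e_t=0$. Since $D_-$ commutes with $\LL_t$, \eqref{gen} gives $D_-=0$.

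Lemma 4.2 now applies, with $\|\zeta\|=\|\alpha\|$. For $p\in\LL=\W_o$ we obtain
$$
|c(p)|=|\langle\iota(\Omega\otimes p),\beta\rangle|\leq B_o(p,p)^{1/2}\|\beta\|=\|p(P)\zeta\|\,\|\beta\|\leq\|p\|\,\|\Psi_c\| .
$$

{\it Step 2. Linear combinations of states.} States on $\A$ are bounded. Conversely, under the same assumption, let $\psi(\gamma)$ be bounded. By Step 1, $c(\sigma)=\gamma_{w(\sigma)}$ is bounded on $\LL$. Its real and imaginary parts also depend only on color words, so we may assume that $c$ is hermitian. Let $\sigma,\sigma'$ be loops with the same color word and the same end. Then $c(\LL(e_\sigma-e_{\sigma'}))=0$, and the polar decomposition of $c$ on the completion of $\LL$ gives $|c|(\sigma)=|c|(\sigma')$. Permutations of $I$ induce isometric automorphisms of $\LL$ which preserve $c$, and therefore also $|c|$. Hence $|c|$ depends only on color words. The positive functionals $c_\pm=(|c|\pm c)/2$ extend to positive functionals on the completion of $\PP$. By Theorems 4.1 and 5.1, $\Psi_{c_+}$ and $\Psi_{c_-}$ are multiples of states with weights in $\Gamma_N$, and $\psi(\gamma)$ is their difference.

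\smallskip
{\it Step 3. Exceptional states.} Let $\varphi_i$ be exceptional and fix $k\neq i$. If $\varphi_i$ is a character, the indicator $c$ of the loop $(i,ik,i)$ is nonzero, while $\Psi_c=0$.

Otherwise $\varphi_i=\lambda\chi+(1-\lambda)\chi'$ with $\chi\neq\chi'$ and $0<|\kappa|<1$, where $\kappa=2\lambda-1$. Let $\zeta_1,\zeta_2$ be an orthonormal basis of $E=\C^2$, let $X$ interchange these vectors, and let $Y={\rm diag}(1,-1)$. Put
$$
P_i=1,\qquad P_k=(1+X)/2,\qquad P_{ik}=(1+Y)/2,
$$
and $P_s=0$ for all other $s$. Let $c_1,c_2$ be given by \eqref{cP} with $\zeta=\zeta_1,\zeta_2$ on all loops. Evaluating at $e_i(2e_{ik}-1)e_i$, we see that $\|c_1-c_2\|=2$.

Modulo null vectors, the range of $\Lambda_P(1_i)$ is $(\F_o\oplus\F_i)\otimes E=E\oplus E$. It contains the vectors $\xi_m=\Omega\otimes\zeta_m$. For $b\in\A_k$ we have $\Lambda_P(1_ib1_i)=\varphi_k(b)(P_k\oplus P_{ik})$, and the algebras with labels other than $i,k$ act as zero. Thus $\Lambda_P(1_i\A1_i)$ is generated by the self-adjoint unitaries
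$$
S_1=\begin{pmatrix}\kappa&\sqrt{1-\kappa^2}\\ \sqrt{1-\kappa^2}&-\kappa\end{pmatrix},\qquad
S_2=\begin{pmatrix}X&0\\0&Y\end{pmatrix}.
$$
The element $S=S_1S_2+S_2S_1$ is central in this finite-dimensional algebra, and $\langle S\xi_1,\xi_2\rangle=2\kappa\neq0$. If we had $\|\Psi_{c_1}-\Psi_{c_2}\|=2$, the algebra would contain a self-adjoint contraction $Q$ with $Q\xi_1=\xi_1$ and $Q\xi_2=-\xi_2$. Then $SQ=QS$ would force $\langle S\xi_1,\xi_2\rangle=0$. Hence $\|\Psi_{c_1-c_2}\|<\|c_1-c_2\|$.
\eop

We do not determine the bounded Motzkin functionals when exceptional states are present. In all other cases, the terms of the decomposition of the free product which go beyond the boolean product do not extend to the $C^*$-completion of $\A$, although their sum does.

\begin{Corollary}
If no $\varphi_i$ is exceptional, a finite linear combination of the $\psi(w)$ is bounded only if it is a linear combination of the $\psi(1^n)$, $n\geq0$.
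\end{Corollary}
{\it Proof.}
Let $\gamma$ be finitely supported, with $\psi(\gamma)$ bounded. By Theorem 7.1 and Corollary 3.1, $\gamma$ agrees on the color words of loops with a linear combination of elements of $\Gamma_N$. Let $w=w'21w''$ be a nonconstant color word of a loop. Then $w_k=w'21(21)^kw''$ is also the color word of a loop. In \eqref{weight}, passing from $w$ to $w_k$ replaces one factor $U_2$ by $U_2(U_2^*U_2)^k$. By the spectral theorem,
$$
\gamma_{w_k}=\int_{(0,1]}x^k\,d\mu(x),\qquad k\geq0,
$$
for a complex measure $\mu$. These moments vanish for all large $k$, so $\mu=0$ by the Weierstrass theorem. Hence $\gamma_w=0$.
\eop

\end{document}
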